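\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\p}{\mathfrak p}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Fr}{\mathrm{Frob}_{\mathfrak p}}
\newcommand{\Gal}{\mathrm{Gal}}

\title{A Simple Proof of the Aoki--Koyama Criterion\\
for Chebyshev's Bias in Global Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aoki and Koyama showed that, in a Galois extension of global fields, the
Deep Riemann Hypothesis DRH(A) is equivalent to an asymptotic formula for
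the bias of the Frobenius classes. Their proof controls the squares of primes
by a quantitative Chebotarev theorem. We replace that theorem by one partial
summation: each side of the equivalence already supplies the cancellation that
the squares require. For number fields, the only arithmetic input left is
Mertens' elementary estimate for the base field. The same is true for function
fields when DRH(A) is taken in the logarithmic form used in the original proof.
We also justify the passage to that form, which the original proof takes for
granted; in positive characteristic this step uses Weil's bound.
\end{abstract}

\noindent{\bf Mathematics Subject Classification}\quad 11N05, 11R42, 11R44, 11R59

\section{Introduction}

Chebyshev noticed in 1853 that the primes $p\equiv3\pmod 4$ usually lead the
primes $p\equiv1\pmod 4$. The lead changes infinitely often, as Littlewood
\cite{Li} showed, so the observation needs a more careful formulation.
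Rubinstein and Sarnak \cite{RS} gave one in terms of logarithmic density.
Aoki and Koyama \cite{AK} gave another by attaching the weight $p^{-1/2}$ to
each prime. In their framework the bias is the conjectural formula
\[
\sum_{\substack{p\le x\\ p\equiv3\ (4)}}\frac1{\sqrt p}
-\sum_{\substack{p\le x\\ p\equiv1\ (4)}}\frac1{\sqrt p}
=\frac12\log\log x+c+o(1)\qquad(x\to\infty),
\]
and it is governed by an Euler product at the center of the critical strip.

Let $L/K$ be a finite Galois extension of global fields with group $G$.
For a representation $\rho$ of $G$ on $V$, let $\chi_\rho$ be its character
and $m_\rho$ the order of its Artin $L$-function $L_K(s,\rho)$ at $s=1/2$.
The letter $\p$ denotes a non-archimedean prime of $K$, with norm $N(\p)$,
inertia group $I_\p$ and Frobenius element $\Fr$.

\begin{definition}[Deep Riemann Hypothesis, part (A)]
A nontrivial irreducible representation $\rho$ \emph{satisfies DRH(A)} if
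\begin{equation}\label{eq:drh}
(\log x)^{m_\rho}\prod_{N(\p)\le x}
\det\bigl(1-\rho(\Fr)N(\p)^{-\frac12}\,\big|\,V^{I_\p}\bigr)^{-1}
\end{equation}
has a finite nonzero limit as $x\to\infty$.
\end{definition}

For $\sigma\in G$, write $c_\sigma$ for its conjugacy class and $S_\sigma$ for
the set of unramified $\p$ with $\Fr\in c_\sigma$. The purpose of this paper is
to give a simpler proof of the main theorem of \cite{AK}.

\begin{thm}[Aoki--Koyama; a part of Theorem \ref{thm:main}]
Every nontrivial irreducible representation of $G$ satisfies DRH(A) if and only
if, for each $\sigma\in G$, the function
\[
\sum_{N(\p)\le x}\frac1{\sqrt{N(\p)}}
-\frac{|G|}{|c_\sigma|}\sum_{\substack{\p\in S_\sigma\\ N(\p)\le x}}
\frac1{\sqrt{N(\p)}}-\bigl(M(\sigma)+m(\sigma)\bigr)\log\log x
\]
has a finite limit. Here $M(\sigma)$ and $m(\sigma)$ are given by \eqref{eq:Mm}.
\end{thm}

The logarithm of the product in \eqref{eq:drh} is a sum over prime powers
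$\p^k$. The terms with $k=1$ describe the race, and those with $k\ge3$ converge
absolutely. The work lies in the terms with $k=2$, whose role was explained by
Conrad \cite{Co} following a discovery of Goldfeld \cite{G}. Aoki and Koyama
evaluate them with Rosen's Mertens theorem for Artin characters
\cite[Theorem 5]{R}. This is the one deep ingredient of their proof. By
orthogonality it amounts to
\begin{equation}\label{eq:rosen}
\sum_{\substack{\p\in S_\sigma\\ N(\p)\le x}}\frac1{N(\p)}
=\frac{|c_\sigma|}{|G|}\log\log x+c+o(1),
\end{equation}
so it contains the theorems of Dirichlet and Chebotarev. Later work relies on
the same kind of input. Kaneko, Koyama and Kurokawa \cite{KKK}, and Aoki
\cite{A} in a recent determination of the constant terms, appeal to
$L_K(1,\rho)\ne0$. Sheth \cite{Sh} uses the second moment $L$-function, and
Hayani \cite{H} uses Mertens' theorem for Dirichlet characters.

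We show that the squares can be handled without \eqref{eq:rosen}. The idea is
to treat all representations together instead of one at a time. Apart from a
multiple of $\sum1/N(\p)$, the $k=2$ term of one character is a linear
combination of $k=1$ terms of nontrivial characters, with the weight
$N(\p)^{-1/2}$ lowered to $N(\p)^{-1}$. Either side of the theorem bounds all the
$k=1$ terms by $O(\log\log x)$, and lowering the weight then makes them converge.

The decomposition by $k$ and the use of orthogonality are taken from
\cite{Co,AK}. That a bound at $s=1/2$ gives convergence further to the right is
a standard property of Dirichlet series, and it underlies the deduction of the
Riemann Hypothesis from Euler product asymptotics in \cite{G,Co}. Our
contribution is to feed this property back into the $k=2$ term
(Proposition \ref{prop:main}).

One qualification concerns function fields. The proof in \cite{AK} begins by
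identifying the convergence of \eqref{eq:drh} with that of its logarithmic
series. In positive characteristic this is not a formal step
(Example \ref{ex:branch}). We prove it in Lemma \ref{lem:log}, quoting there,
and nowhere else, a consequence of Weil's Riemann Hypothesis for curves. That
citation is not needed for number fields, for real characters, or for the
logarithmic form \cite[(2.1)]{AK} of DRH(A).

The mechanism is already visible for the modulus $5$.

\begin{ex}
The nontrivial characters modulo $5$ are $\chi$, $\overline\chi$ and
$\psi=\chi^2$, where $\chi$ has order $4$. The $k=2$ term for $\chi$ is
$\frac12\sum_{p\le x}\psi(p)/p$, and its convergence is classically deduced
from $L(1,\psi)\ne0$. But either side of the theorem, through what it says
about $\psi$, gives $\sum_{p\le x}\psi(p)/\sqrt p=O(\log\log x)$.
The convergence follows at once by partial summation.
\end{ex}

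\section{Bias of primes in Galois extensions}

We say that a function of $x$ \emph{converges} if it has a finite limit as
$x\to\infty$, and we write $A(x)\approx B(x)$ if $A(x)-B(x)$ converges.
We use the following classical estimate, which does not involve $L$.

\begin{thm}[Mertens' theorem for $K$]\label{thm:mertens}
For any global field $K$,
\[
\sum_{N(\p)\le x}\frac1{N(\p)}\approx\log\log x .
\]
\end{thm}

See \cite{R}, or \cite[Theorem 1]{GL} for number fields. It follows from
counting ideals, as recalled in the Appendix.

In the notation of \cite{AK}, let
\[
\pi_{\frac12,K}(x)=\sum_{N(\p)\le x}N(\p)^{-\frac12},\qquad
\pi_{\frac12}(x;\sigma)=\sum_{\p\in S_\sigma,\ N(\p)\le x}N(\p)^{-\frac12}.
\]
From now on $\rho$ ranges over the nontrivial irreducible representations of
$G$. Let
$\nu(\rho)=\mathrm{mult}(\one,\mathrm{sym}^2\rho)-\mathrm{mult}(\one,\wedge^2\rho)$
and
\begin{equation}\label{eq:Mm}
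M(\sigma)=\frac12\sum_\rho\chi_\rho(\sigma)\nu(\rho),\qquad
m(\sigma)=\sum_\rho\chi_\rho(\sigma)m_\rho .
\end{equation}

\begin{thm}[{\cite[Theorem 2.2]{AK}}]\label{thm:main}
For any finite Galois extension $L/K$ of global fields with group $G$, the
following conditions are equivalent.
\begin{enumerate}[(i)]
\item Every nontrivial irreducible representation of $G$ satisfies DRH(A).
\item For every $\sigma\in G$,
\[
\pi_{\frac12,K}(x)-\frac{|G|}{|c_\sigma|}\pi_{\frac12}(x;\sigma)
\approx\bigl(M(\sigma)+m(\sigma)\bigr)\log\log x .
\]
\item For every $\sigma,\tau\in G$,
\[
\frac{\pi_{\frac12}(x;\tau)}{|c_\tau|}-\frac{\pi_{\frac12}(x;\sigma)}{|c_\sigma|}
\approx\frac{M(\sigma)-M(\tau)+m(\sigma)-m(\tau)}{|G|}\log\log x .
\]
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:nu}
Since $\chi_\rho(g^2)=\chi_{\mathrm{sym}^2\rho}(g)-\chi_{\wedge^2\rho}(g)$, the
integer $\nu(\rho)$ is the mean of $\chi_\rho(g^2)$ over $G$, that is, the
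Frobenius--Schur indicator. In particular $\nu(\overline\rho)=\nu(\rho)$.
Also $m_{\overline\rho}=m_\rho$, because
$L_K(\overline s,\overline\rho)=\overline{L_K(s,\rho)}$. We use no other
property of $m_\rho$.
\end{rem}

Let $\sum'$ denote a sum over unramified primes. For a class function $f$ on
$G$, put
\[
\Pi_s(x;f)=\sideset{}{'}\sum_{N(\p)\le x}\frac{f(\Fr)}{N(\p)^s}.
\]
We compare the logarithm of the Euler product with the bias, in the forms
\begin{align*}
E_\rho(x)&=\sideset{}{'}\sum_{N(\p)\le x}\ \sum_{k\ge1}
\frac{\chi_\rho(\Fr^k)}{kN(\p)^{k/2}}+m_\rho\log\log x,\\
B_\rho(x)&=\Pi_{\frac12}(x;\chi_\rho)
+\Bigl(\frac{\nu(\rho)}2+m_\rho\Bigr)\log\log x .
\end{align*}

\begin{prop}\label{prop:main}
All the $E_\rho$ converge if and only if all the $B_\rho$ converge.
\end{prop}

\begin{proof}
Put $f_\rho(g)=\chi_\rho(g^2)-\nu(\rho)$. The terms of $E_\rho$ with $k\ge3$
contribute $O(N(\p)^{-3/2})$ for each $\p$, so their sum converges.
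Theorem \ref{thm:mertens} therefore gives
\begin{equation}\label{eq:key}
E_\rho(x)\approx B_\rho(x)+\tfrac12\Pi_1(x;f_\rho),
\end{equation}
and also the trivial bound $\Pi_1(x;f_\rho)=O(\log\log x)$.

Suppose that either family converges. In both cases $B_\rho(x)=O(\log\log x)$,
and hence $\Pi_{\frac12}(x;\chi_\rho)=O(\log\log x)$, for every $\rho$.
The class function $f_\rho$ has mean zero, so it is a linear combination of
nontrivial irreducible characters. Thus
$\Pi_{\frac12}(x;f_\rho)=O(\log\log x)$ as well, and
\begin{equation}\label{eq:abel}
\Pi_1(x;f_\rho)=\frac{\Pi_{\frac12}(x;f_\rho)}{\sqrt x}
+\frac12\int_2^x\frac{\Pi_{\frac12}(t;f_\rho)}{t^{3/2}}\,dt
\end{equation}
converges. Now \eqref{eq:key} reads $E_\rho\approx B_\rho$, so the other family
converges too.
\end{proof}

The next lemma is the identification with which the proof in \cite{AK} starts.
The only issue is the branch of the logarithm.

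\begin{lem}\label{lem:log}
Condition (i) holds if and only if all the $E_\rho$ converge.
\end{lem}

\begin{proof}
For large $x$, the expression \eqref{eq:drh} is $\exp E_\rho(x)$ times the
product of the ramified factors, which is a nonzero constant. This proves the
``if'' part. Conversely, (i) gives $E_\rho(x)=\lambda+2\pi i\,j(x)+o(1)$ with
$\lambda$ constant and $j(x)\in\Z$. Let $J(n)$ be the contribution to $E_\rho$ of
the primes of norm $n$. It suffices to show that $J(n)\to0$. Indeed, then
$E_\rho(y)-E_\rho(x)\to0$ uniformly for $x\le y\le x+1$, so $j$ is eventually
constant.

In a number field at most $[K:\Q]$ primes have norm $n$, so $J(n)=O(n^{-1/2})$.

Let $K$ be a function field with constant field $\F_q$. We quote the following
consequence of Weil's theorem \cite[Theorem 9.13B]{R2}: if $L$ also has constant
field $\F_q$, then
\begin{equation}\label{eq:weil}
\#\{\p\in S_\sigma:\deg\p=d\}
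=\frac{|c_\sigma|}{|G|}\frac{q^d}d+O\Bigl(\frac{q^{d/2}}d\Bigr).
\end{equation}
The case $L=K$ shows that $K$ has $P_d\sim q^d/d$ primes of degree $d$.
If $L$ had constant field $\F_{q^r}$ with $r>1$, then $G$ would have a
nontrivial linear character with $\Fr\mapsto e^{2\pi i\deg\p/r}$. For $r\mid d$,
the product of its Euler factors of degree $d$ would be
$(1-q^{-d/2})^{-P_d}$. This tends to $\infty$, whereas (i) requires it to tend
to $1$. Hence \eqref{eq:weil} applies. Since $\chi_\rho$ has mean zero,
\[
J(q^d)=q^{-d/2}\sideset{}{'}\sum_{\deg\p=d}\chi_\rho(\Fr)+O(P_dq^{-d})=O(1/d).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define a function $D_x$ on $G$ by
\[
D_x(\sigma)=\Pi_{\frac12}(x;\one)-\frac{|G|}{|c_\sigma|}\pi_{\frac12}(x;\sigma)
-\bigl(M(\sigma)+m(\sigma)\bigr)\log\log x .
\]
Only finitely many primes ramify, so (ii) says that every $D_x(\sigma)$
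converges. Condition (iii) says that every $D_x(\sigma)-D_x(\tau)$ converges.

By orthogonality, $1+\sum_\rho\overline{\chi_\rho(\sigma)}\chi_\rho$ equals
$|G|/|c_\sigma|$ on $c_\sigma$ and vanishes elsewhere. By Remark \ref{rem:nu},
we may replace $\chi_\rho(\sigma)$ by its conjugate in \eqref{eq:Mm}. Hence
\[
D_x=-\sum_\rho B_\rho(x)\,\overline{\chi_\rho}.
\]
Characters are linearly independent, so (ii) holds if and only if all the
$B_\rho$ converge. By Proposition \ref{prop:main} and Lemma \ref{lem:log}, this
is equivalent to (i). Clearly (ii) implies (iii). The converse follows by
averaging over $\tau$, since $D_x$ has mean zero.
\end{proof}

\begin{rem}
Extensions that enlarge the constant field are included. For them, the proof of
Lemma \ref{lem:log} shows that (i) is false, and hence so are (ii) and (iii).
\end{rem}

\section{Perspectives}

Nothing in this section is needed for Theorem \ref{thm:main}.

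\subsection{Scope of the method}
The proof of Proposition \ref{prop:main} never uses the fact that $\Fr$ is a
Frobenius element. It applies to an arbitrary assignment of conjugacy classes to
the primes of $K$ and to arbitrary constants $m_\rho$, a setting in which
\eqref{eq:rosen} may fail. It does use its hypothesis for all $\rho$ at once, as
Theorem \ref{thm:main} allows. Thus it bypasses, and does not reprove, the
statement \cite[Proposition 2.1]{AK} about a single representation.

\subsection{The remaining inputs}
Mertens' theorem for $K$ is inherent in the problem. Without it,
\eqref{eq:key} takes the form
\[
E_\rho(x)\approx B_\rho(x)+\frac12\Pi_1(x;f_\rho)
+\frac{\nu(\rho)}2\bigl(\Pi_1(x;\one)-\log\log x\bigr).
\]
If both families converge, then so does $\Pi_1(x;f_\rho)$ by \eqref{eq:abel},
and Theorem \ref{thm:mertens} follows as soon as some $\nu(\rho)$ is nonzero.

For function fields, Lemma \ref{lem:log} needs arithmetic information, and even
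\eqref{eq:rosen} is not enough.

\begin{ex}\label{ex:branch}
Let $K=\F_q(T)$, let $G$ be the group of cube roots of unity, and take
$m_\rho=0$. Since $P_d/q^{d/2}\to\infty$, we can assign to the primes artificial
Frobenius elements $z_\p\in G$ with
\[
\sum_{\deg\p=d}z_\p=2\pi i\,q^{d/2}+O(1).
\]
Then $\sum_{N(\p)\le x}z_\p/N(\p)$ converges, so \eqref{eq:rosen} holds.
As $z_\p^2=\overline{z_\p}$, we have $J(q^d)=\pm2\pi i+O(q^{-d/2})$ for the two
nontrivial characters. Both Euler products therefore have nonzero limits,
although $|E_\rho(x)|$ and $|B_\rho(x)|$ grow like a multiple of $\log x$.
\end{ex}

\section*{Appendix: Mertens' theorem for a global field}

We recall the classical argument of Chebyshev and Mertens (compare \cite{GL}),
to show that no $L$-function is concealed in Theorem \ref{thm:mertens}.

Let $x$ range over $[1,\infty)$ for a number field, and over $1,q,q^2,\dots$ for
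a function field. The number of nonzero integral ideals, or effective divisors,
$\mathfrak a$ with $N(\mathfrak a)\le x$ is $I(x)=\kappa x+O(x^{1-\delta})$ for
some $\kappa>0$ and $0<\delta<1$. This comes from counting lattice points
\cite[Chapter VI, \S3]{La}, or from the Riemann--Roch theorem
\cite[Chapter 5]{R2}.

Next, $\sum_{N(\p)^k\le x}\log N(\p)=O(x)$, the sum being over pairs $(\p,k)$
with $k\ge1$. This is Chebyshev's bound for $\Q$, and for $\F_q(T)$ it follows by
factoring $T^{q^d}-T$. It passes to $K$, because boundedly many primes lie over a
given prime of $\Q$ or $\F_q(T)$, and none contributes more than the prime
below it.

Unique factorization gives
\[
\sum_{N(\mathfrak a)\le x}\log N(\mathfrak a)
=\sum_{N(\p)^k\le x}I\bigl(x/N(\p)^k\bigr)\log N(\p).
\]
By partial summation and the two estimates above, the left side is
$\kappa x\log x+O(x)$, and the right side is
$\kappa x\sum_{N(\p)\le x}\log N(\p)/N(\p)+O(x)$. Hence
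\[
R(x)=\sum_{N(\p)\le x}\frac{\log N(\p)}{N(\p)}-\log x
\]
is bounded. As the sum is nondecreasing, this holds for all real $x\ge2$.
A last partial summation gives
\[
\sum_{N(\p)\le x}\frac1{N(\p)}
=1+\frac{R(x)}{\log x}+\int_2^x\frac{\log t+R(t)}{t(\log t)^2}\,dt
\approx\log\log x .
\]

\end{document}
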